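\documentclass[reqno, 10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Energy stability for phase field equations]{A short proof of energy stability for
stabilized semi-implicit Fourier-spectral methods for phase field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Qiao and Tang proved that the stabilized semi-implicit Fourier-spectral schemes for the
two-dimensional Cahn-Hilliard and thin film equations decrease the energy for every time step,
provided the stabilization parameter exceeds a threshold of order $\nu^{-1}|\log\nu|^2$, where
$\nu$ is the diffusion coefficient. Their proof rests on maximum norm estimates for the numerical
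solution. We give a short, self-contained proof which needs no such estimates. It applies
Ladyzhenskaya's inequality to the second derivative of the energy along the line through two
consecutive iterates. One lemma covers both equations. The argument allows all initial data of
finite energy and lowers the threshold to order $\nu^{-1}$, which is optimal for data of
bounded energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time discretization of the Cahn-Hilliard (CH) equation and of the
molecular beam epitaxy (MBE) equation with slope selection, both posed on
$\Omega=\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$. The CH equation \cite{CH58} models the
separation of a binary mixture and reads
\begin{align} \label{ch}
\partial_t u=\Delta(-\nu\Delta u+f(u)),\qquad u|_{t=0}=u_0,
\end{align}
where $u$ is real-valued, $\nu>0$, and
\begin{align*}
f(z)=(|z|^2-1)z=\nabla F(z),\qquad F(z)=\frac14(|z|^2-1)^2.
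\end{align*}
Its solutions dissipate the energy
\begin{align} \label{energy}
E(u)=\int_\Omega\Bigl(\frac\nu2|\nabla u|^2+F(u)\Bigr)dx
=\frac\nu2\|\nabla u\|_2^2+\frac14\bigl\||u|^2-1\bigr\|_2^2 .
\end{align}
A scheme which does the same for every time step is called unconditionally energy stable.

Let $X_N$ be the space of real trigonometric polynomials with frequencies in the square
$\max\{|k_1|,|k_2|\}\le N$, and let $\Pi_N$ be the truncation of Fourier series to this square.
Following the work of Xu and Tang \cite{XT06} on MBE, He, Liu and Tang \cite{HLT07} studied the
linear scheme
\begin{align} \label{sch}
\begin{cases}
\displaystyle\frac{u^{n+1}-u^n}{\tau}=-\nu\Delta^2u^{n+1}+A\Delta(u^{n+1}-u^n)+\Delta\Pi_Nf(u^n),
\quad n\ge0,\\
u^0=\Pi_Nu_0,
\end{cases}
\end{align}
with time step $\tau>0$ and stabilization parameter $A\ge0$. The operator
$1+\nu\tau\Delta^2-A\tau\Delta$ has a positive symbol, so \eqref{sch} determines a unique
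sequence in $X_N$. In \cite{XT06,HLT07} the energy is shown to decay if $A$ dominates a quantity
involving the maximum norm of the numerical solution (of its gradient for MBE), which itself
depends on $A$. Shen and Yang \cite{SY10} avoided this circularity by modifying $f$ so that $f'$
is bounded.

For the unmodified nonlinearity the question was settled by Li, Qiao and Tang. Their main theorem
\cite[Theorem 1.1]{LQT16} is as follows. Let $u_0\in H^2(\Omega)$ have mean zero and set
$E_0=E(u_0)$. There is a constant $\beta_c$, depending only on $E_0$, such that
\begin{align} \label{lqt}
A\ge\beta\bigl(\|u_0\|_{H^2}^2+\nu^{-1}|\log\nu|^2+1\bigr),\qquad\beta\ge\beta_c,
\end{align}
implies $E(u^{n+1})\le E(u^n)$ for all $n$, $\tau$ and $N$. The proof propagates an $H^{3/2}$
bound which degenerates as $\tau\to0$, and combines it with a preliminary $H^1$ bound on
$u^{n+1}$ and a logarithmic interpolation inequality to control $\|u^n\|_\infty$ and
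$\|u^{n+1}\|_\infty$. The resulting powers of $|\log\tau|$ are absorbed by a case analysis in
$\tau$ and $\nu$, and the first time step is treated separately.

The theory has since been extended to second order schemes \cite{LQ17a}, to three dimensions
\cite{LQ17b}, and to exponential integrators \cite{Cheng,SL26}. The recent paper \cite{SL26}
also proceeds through a higher Sobolev bound and logarithmic interpolation. A different and short
route to the maximum norm was found by Li \cite{Li22} for the space-continuous and finite
difference versions of \eqref{sch}. It uses a maximum principle and requires
$A\ge1+2\sqrt{1+4\nu/(3\tau)}$. It does not give the theorem above, because this threshold is
unbounded as $\tau\to0$ and $\Pi_N$ is not a contraction in $L^\infty$. This suggests the
following.

\smallskip
\noindent Problem: \emph{prove the stability theorem of \cite{LQT16} using only the norms that
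appear in the energy.}
\smallskip

Our first theorem does this, under a weaker condition on $A$.

\begin{thm}[Energy stability for CH] \label{thm_ch}
Let $\nu>0$, $\tau>0$, $N\ge1$ and $u_0\in H^1(\Omega)$, and set $E_0=E(u_0)$. If
\begin{align} \label{cond}
A\ge1+\frac{9}{2\nu}E(\Pi_Nu_0),
\end{align}
then the solution of \eqref{sch} satisfies
\begin{align} \label{decay}
E(u^{n+1})+\frac1\tau\bigl\||\nabla|^{-1}(u^{n+1}-u^n)\bigr\|_2^2\le E(u^n),
\qquad\forall\,n\ge0.
\end{align}
There is an absolute constant $C_1$ such that \eqref{cond} holds for every $N$ if
\begin{align} \label{cond0}
A\ge1+C_1(1+E_0)\nu^{-1}.
\end{align}
In particular, \eqref{decay} holds under the condition \eqref{lqt} with $\beta_c=1+3C_1(1+E_0)$.
\end{thm}

\begin{rem}
The term to be controlled is $\int(w^2-1)v^2\,dx$, where $v=u^{n+1}-u^n$ and $w$ lies on the
segment from $u^n$ to $u^{n+1}$. In \cite{LQT16} the factor containing $w$ is placed in
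$L^\infty$. We bound the term by $\|w^2-1\|_2\|v\|_4^2$ instead. The first factor is at most
$2\sqrt{E(w)}$, and the second is absorbed by the quantity $A\|v\|_2^2+\nu\|\nabla v\|_2^2$,
which the scheme supplies for every $\tau$. Since $E(w)$ is not known in advance, we move from
$u^n$ in the direction $v$ only until the energy first returns to $E(u^n)$, and show that this
does not happen before $u^{n+1}$ is reached.
\end{rem}

\begin{rem}
The ingredients are classical. The test functions and the Taylor expansion of the energy are
those of \cite{LQT16}. Using smoothness of a functional only on a sublevel set is a standard
device in the analysis of gradient descent; see Armijo \cite{Ar66}, and \cite[Section 3]{PSW}
for preconditioned descent with applications to nonlinear PDE. Descent estimates for a quartic
energy in Sobolev norms are also familiar from the Gross-Pitaevskii problem \cite{HP}. To our
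knowledge, their combination for \eqref{sch} and the condition \eqref{cond} are new.
\end{rem}

The MBE equation for the height $h$ of a thin film is
$\partial_th=-\nu\Delta^2h+\nabla\cdot f(\nabla h)$, where $f$ now acts on $\mathbb R^2$.
Formula \eqref{energy} makes sense for vector fields, and the MBE energy is
\begin{align*}
E(\nabla h)=\frac\nu2\|\Delta h\|_2^2+\int_\Omega F(\nabla h)\,dx .
\end{align*}
The corresponding scheme \cite{XT06} is
\begin{align} \label{sch2}
\begin{cases}
\displaystyle\frac{h^{n+1}-h^n}{\tau}=-\nu\Delta^2h^{n+1}+A\Delta(h^{n+1}-h^n)
+\Pi_N\nabla\cdot f(\nabla h^n),\quad n\ge0,\\
h^0=\Pi_Nh_0.
\end{cases}
\end{align}
The next statement contains \cite[Theorem 1.2]{LQT16}.

\begin{thm}[Energy stability for MBE] \label{thm_mbe}
Let $\nu>0$, $\tau>0$, $N\ge1$ and $h_0\in H^2(\Omega)$, and set $E_0=E(\nabla h_0)$. If
$A\ge1+\frac9{2\nu}E(\nabla\Pi_Nh_0)$, then the solution of \eqref{sch2} satisfies
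\begin{align*}
E(\nabla h^{n+1})+\frac1\tau\|h^{n+1}-h^n\|_2^2\le E(\nabla h^n),\qquad\forall\,n\ge0.
\end{align*}
The condition on $A$ follows from \eqref{cond0}. In particular it holds if
$A\ge\beta(\|h_0\|_{H^3}^2+\nu^{-1}|\log\nu|^2+1)$ with $\beta\ge1+3C_1(1+E_0)$.
\end{thm}

The order $\nu^{-1}$ in \eqref{cond0} cannot be lowered, as the following complement shows. It
is not used in the proofs of the two theorems.

\begin{prop}[Lower bound for CH] \label{prop_low}
There are absolute constants $M,c>0$ with the following property. For each $0<\nu\le c$ there
are a smooth mean zero $u_0$ with $E(u_0)\le M$ and an integer $N_0$ such that the solution of
\eqref{sch} has $E(u^1)>E(u^0)$ whenever $0\le A\le c\nu^{-1}$, $\tau\ge1$ and $N\ge N_0$.
\end{prop}

It remains to fix notation and recall two textbook inequalities. We write $\|\cdot\|_p$ for the
norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the $L^2$ inner product. Vectors and matrices carry
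the Euclidean norm of their entries. On mean zero functions, $|\nabla|^{-1}$ and $(-\Delta)^{-1}$
are the Fourier multipliers $|k|^{-1}$ and $|k|^{-2}$, and Parseval's identity gives
$\|v\|_2\le\|\nabla v\|_2$. The two inequalities are due to Ladyzhenskaya \cite{La59} and
M.~Riesz \cite{Ri28}. We include versions of their classical proofs, so that the argument relies
on no outside result.

\begin{lem}[Ladyzhenskaya's inequality] \label{lem_lad}
If $v:\Omega\to\mathbb R^m$ is smooth and has mean zero, then
$\|v\|_4^2\le\|v\|_2\|\nabla v\|_2$.
\end{lem}

\begin{proof}
A function on the circle exceeds its mean by at most half its total variation. Hence
\begin{align*}
|v(x)|^2\le\int_0^{2\pi}\Bigl(\frac1{2\pi}|v|^2+|v||\partial_jv|\Bigr)dx_j,\qquad j=1,2,
\end{align*}
and the right side does not depend on $x_j$. Multiply the two inequalities and integrate over
$\Omega$. By the Cauchy-Schwarz and arithmetic-geometric mean inequalities,
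\begin{align*}
\|v\|_4^2\le\|v\|_2\prod_{j=1}^2\Bigl(\frac1{2\pi}\|v\|_2+\|\partial_jv\|_2\Bigr)^{\frac12}
\le\Bigl(\frac1{2\pi}+\frac1{\sqrt2}\Bigr)\|v\|_2\|\nabla v\|_2 .
\end{align*}
The last constant is less than $1$.
\end{proof}

The second inequality serves only to compare $E(\Pi_Nu_0)$ with $E(u_0)$.

\begin{lem}[Riesz's inequality in $L^4$] \label{lem_riesz}
If $v\in L^4(\Omega)$ takes values in $\mathbb R$ or in $\mathbb R^2=\mathbb C$, then
$\|\Pi_Nv\|_4\le8\|v\|_4$.
\end{lem}

\begin{proof}
By density we may take $v$ to be a complex trigonometric polynomial. Write $v=p+q$, where $p$
contains the modes with $k_1\le N$ and $q$ those with $k_1>N$. The modes of $p^2$ have
$k_1\le2N$ and those of $q^2$ have $k_1>2N$, so $p^2$ and $q^2$ are orthogonal. Therefore
\begin{align*}
S:=\|p\|_4^4+\|q\|_4^4=\|p^2-q^2\|_2^2\le\|v\|_4^2\|p-q\|_4^2\le\|v\|_4^2\sqrt{8S},
\end{align*}
which gives $\|p\|_4\le8^{1/4}\|v\|_4$. The operator $\Pi_N$ is a composition of four such
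half-plane cutoffs, one for each side of the square.
\end{proof}

\section{Proof of the stability theorems}

Both theorems follow from one lemma, in which neither $\tau$ nor $N$ appears.

\begin{lem} \label{lem_main}
Let $u,v:\Omega\to\mathbb R^m$ be smooth, let $v$ have mean zero, and suppose that
\begin{align} \label{tested}
D+A\|v\|_2^2+\nu(\nabla(u+v),\nabla v)+(f(u),v)=0
\end{align}
for some number $D\ge0$. If $A\ge1+\frac9{2\nu}E(u)$, then $E(u+v)+D\le E(u)$.
\end{lem}

\begin{proof}
If $v=0$, then $D=0$ and there is nothing to prove. Otherwise set
\begin{align*}
Q=A\|v\|_2^2+\nu\|\nabla v\|_2^2>0,\qquad\varphi(s)=E(u+sv)-E(u).
\end{align*}
Then $\varphi$ is a quartic polynomial with positive leading coefficient, $\varphi(0)=0$, and
\eqref{tested} says that $\varphi'(0)=-Q-D<0$. Thus $\varphi$ has a smallest positive root
$s_*$, and $\varphi\le0$ on $[0,s_*]$.

Let $0\le s\le s_*$ and $w=u+sv$. Since $E(w)\le E(u)$, we have
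$\||w|^2-1\|_2\le2\sqrt{E(u)}$. The Cauchy-Schwarz inequality and Lemma \ref{lem_lad} give
\begin{align}
\varphi''(s)&=\nu\|\nabla v\|_2^2+\int_\Omega\bigl((|w|^2-1)|v|^2+2(w\cdot v)^2\bigr)dx\notag\\
&\le\nu\|\nabla v\|_2^2+2\|v\|_2^2+3\int_\Omega(|w|^2-1)|v|^2dx\notag\\
&\le\nu\|\nabla v\|_2^2+2\|v\|_2^2+6\sqrt{E(u)}\,\|v\|_2\|\nabla v\|_2\notag\\
&\le2\nu\|\nabla v\|_2^2+\Bigl(2+\frac{9E(u)}\nu\Bigr)\|v\|_2^2\le2Q. \label{hess}
\end{align}
Integrating twice, we obtain
\begin{align*}
\varphi(s)\le-Ds+Qs(s-1),\qquad0\le s\le s_*.
\end{align*}
At $s=s_*$ the left side vanishes, which forces $s_*\ge1$. We may therefore take $s=1$, and this
gives $\varphi(1)\le-D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ch}}

\texttt{Step 1}: energy decay. The increment $v=u^{n+1}-u^n$ lies in $X_N$, and it has mean zero
because the right side of \eqref{sch} is a Laplacian. Pairing \eqref{sch} with $(-\Delta)^{-1}v$
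and using $\Pi_Nv=v$, we find
\begin{align*}
\frac1\tau\bigl\||\nabla|^{-1}v\bigr\|_2^2+A\|v\|_2^2+\nu(\nabla u^{n+1},\nabla v)+(f(u^n),v)=0.
\end{align*}
This is \eqref{tested} with $u=u^n$. If $E(u^n)\le E(u^0)$, then \eqref{cond} allows us to apply
Lemma \ref{lem_main}. It gives the inequality in \eqref{decay} for this $n$, and hence
$E(u^{n+1})\le E(u^0)$. Thus \eqref{decay} follows by induction.

\smallskip
\texttt{Step 2}: comparison of the conditions on $A$. We have the pointwise bounds
\begin{align} \label{point}
4F(z)\le|z|^4+1,\qquad|z|^4\le8F(z)+2.
\end{align}
Together with Lemma \ref{lem_riesz} and $\|\nabla\Pi_Nu\|_2\le\|\nabla u\|_2$, they show that for
$u\in H^1(\Omega)$ with values in $\mathbb R$ or $\mathbb R^2$,
\begin{align} \label{proj}
E(\Pi_Nu)\le\frac\nu2\|\nabla u\|_2^2+\frac{8^4}4\|u\|_4^4+\pi^2\le C_0(1+E(u)),
\end{align}
where $C_0$ is an absolute constant. So \eqref{cond0} with $C_1=\frac92C_0$ implies \eqref{cond}.
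Finally $\nu^{-1}\le\nu^{-1}|\log\nu|^2+3$ for all $\nu>0$, since $|\log\nu|\ge1$ when
$\nu^{-1}\ge3$. Hence \eqref{lqt} with $\beta_c=1+3C_1(1+E_0)$ implies \eqref{cond0}. \qed

\subsection{Proof of Theorem \ref{thm_mbe}}

Put $u=\nabla h^n$ and $v=\nabla(h^{n+1}-h^n)$. Being a gradient, $v$ has mean zero. Pair
\eqref{sch2} with $h^{n+1}-h^n\in X_N$. Integration by parts gives
$(\Delta^2h^{n+1},h^{n+1}-h^n)=(\nabla(u+v),\nabla v)$, so the result is \eqref{tested} with
$D=\tau^{-1}\|h^{n+1}-h^n\|_2^2$. The energy inequality follows from Lemma \ref{lem_main} by the
induction of Step 1. Since $\nabla\Pi_Nh_0=\Pi_N\nabla h_0$, the remaining assertions follow from
Step 2 applied to $\nabla h_0$. \qed

\section{Lower bound for CH}

Here we prove Proposition \ref{prop_low} by concentrating the initial datum at the scale $\nu$.
Take a nonzero smooth real function $\psi$ with integral zero, supported in the unit disc, and
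set
\begin{align*}
M=\frac12\|\nabla\psi\|_2^2+\frac14\|\psi\|_4^4+\pi^2,\qquad
\gamma=\|\psi\|_4^4-\sqrt{2M}\,\|\nabla\psi\|_2 .
\end{align*}
When $\psi$ is replaced by $\lambda\psi$ and $\lambda\to\infty$, the two terms of $\gamma$ grow
like $\lambda^4$ and $\lambda^3$. We may thus fix $\psi$ with $\gamma>0$. Below $C$ denotes
constants depending only on $\psi$.

For $0<\nu\le1$ let $u_0(x)=\nu^{-1/2}\psi(x/\nu)$ on $[-\pi,\pi]^2$. By scaling,
\begin{align*}
\|u_0\|_p=\nu^{\frac2p-\frac12}\|\psi\|_p,\qquad\sqrt\nu\,\|\nabla u_0\|_2=\|\nabla\psi\|_2,
\qquad E(u_0)=M-\frac\nu2\|\psi\|_2^2<M.
\end{align*}
Hence $u^0=\Pi_Nu_0$ satisfies $\|u^0\|_2\le C\sqrt\nu$ and
$\sqrt\nu\,\|\nabla u^0\|_2\le\|\nabla\psi\|_2$. Since $\Pi_Nu_0\to u_0$ in $C^1$, there is $N_0$
such that for $N\ge N_0$ we also have
\begin{align*}
E(u^0)\le M,\qquad\|u^0\|_4^4\ge\|\psi\|_4^4-\frac\gamma2,\qquad\|u^0\|_{\frac43}\le C\nu.
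\end{align*}

Suppose that $\tau\ge1$ and $E(u^1)\le E(u^0)$. Then $\sqrt\nu\,\|\nabla u^1\|_2\le\sqrt{2M}$,
and by \eqref{point} the increment $v=u^1-u^0$ satisfies $\|v\|_2+\|v\|_4\le C$. Pairing the
first step of \eqref{sch} with $(-\Delta)^{-1}u^0$ and using H\"older's inequality, we get
\begin{align*}
\|u^0\|_4^4&=-\nu(\nabla u^1,\nabla u^0)+\|u^0\|_2^2-A(v,u^0)-\frac1\tau(v,(-\Delta)^{-1}u^0)\\
&\le\sqrt{2M}\,\|\nabla\psi\|_2+C(A\nu+\sqrt\nu).
\end{align*}
Thus $\gamma/2\le C(A\nu+\sqrt\nu)$. This is impossible if $\nu\le c$ and $A\nu\le c$ with $c$
small enough. \qed

\section{Concluding remarks}

Energy stability of \eqref{sch} and \eqref{sch2} reduces to the single estimate \eqref{hess},
used on a sublevel set of the energy. We close with three comments on its scope.

\begin{itemize}
\item Error estimates. We have not revisited the error analysis of \cite{LQT16}. What that
analysis takes from the stability theory is a uniform bound on $\|\nabla u^n\|_2$ or
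$\|\Delta h^n\|_2$. By Theorems \ref{thm_ch} and \ref{thm_mbe} and \eqref{proj}, both quantities
are at most $(2C_0(1+E_0)/\nu)^{1/2}$.

\item Variable steps and three dimensions. The time step enters only through the number $D$ in
Lemma \ref{lem_main}, so it may vary freely with $n$. On $\mathbb T^3$, using
$\|v\|_4^2\le C\|v\|_2^{1/2}\|\nabla v\|_2^{3/2}$ and Young's inequality in \eqref{hess} gives
energy decay for $A\ge1+C\nu^{-3}E(u^0)^2$. See \cite{LQ17b} for the earlier three-dimensional
theory.

\item Smaller stabilization. The data in Proposition \ref{prop_low} have amplitude of order
$\nu^{-1/2}$. The proposition therefore does not exclude a much smaller threshold for bounded
data, as observed numerically in \cite{HLT07} and proved in the setting of \cite{Li22}.
\end{itemize}

\frenchspacing
\end{document}
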